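\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Late returns of quantum mutual entropy for a two-level ion in a q-analog trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mutual entropy of an ion prepared in a Schr\"odinger cat state with a large
number $\nu$ of trap quanta is analyzed at all times up to any power of $\nu$.
In the Lamb-Dicke regime it can leave its long-time plateau on only three time
scales, $\nu^{3/2}$, $\nu^{2}$ and $\nu^{3}$, and all three occur. On the last one
it can return from $0.29$ bit to more than $0.97$ bit. Outside this regime the
deformation gives $o(\nu)$ consecutive perfect revivals, whereas a harmonic trap
is shown to allow only $O(\sqrt{\nu})$.
\end{abstract}
\maketitle

Quantum mutual entropy tells how much an evolving system remembers of its
preparation. Furuichi, Ohya and Suyari \cite{Furu} computed it for the
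Jaynes-Cummings model (JCM). Sharma and Sharma \cite{Shar,Shar2} computed it
numerically for an ion in the q-analog trap of Ref.~\cite{Zami}. They proposed its
population part $S(P)$ as a measure of entanglement and purity, and read the
decline of its peaks as an irreversible change. Much is known about early revivals
for large fields \cite{Eber,Gea,Flei}, and about fractional revivals and
superrevivals \cite{Aver,Bluh,Moya}. Some specially designed couplings give
periodic revivals \cite{Buck,Gora}. For a trapped ion with $\nu$ quanta the closest
work is that of Torres, Ventura-Vel\'azquez and Arellano-Melendez \cite{Torr}.
Working in a harmonic trap and in the sideband rotating wave approximation, they
center the wave packet at an inflection point of the Rabi frequency. The revivals
are then perfect for a number of periods small compared with $\sqrt\nu$.

In this article we decide when the loss of mutual entropy is irreversible. We use
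the Hamiltonian of Ref.~\cite{Shar} with all its sidebands. Result 1 gives the peak
heights and the relation of $S(P)$ to entanglement. Result 2 lists all the time
scales, up to any power of $\nu$, on which information can return in the Lamb-Dicke
regime. Result 3 shows that each of them occurs, the last after about $15.7\,\nu^2$
revival periods. Result 4 raises the $\sqrt\nu$ of Ref.~\cite{Torr} to $\nu$ and
shows that a harmonic trap cannot do this.

We set $\hbar=1$ and take
\begin{equation}
H_q=\frac{\omega}{2}(AA^\dagger+A^\dagger A)+\frac{\Delta}{2}\sigma_z
+\frac{\Omega}{2}(F_q\sigma^++F_q^\dagger\sigma^-),\qquad
F_q=e^{-\epsilon^2/2}e^{i\epsilon A^\dagger}e^{i\epsilon A},
\end{equation}
where $A|n\rangle=\sqrt{[n]}\,|n-1\rangle$, $[n]=\sinh\tau n/\sinh\tau$ and
$q=e^\tau$. The coherent state $|\beta\rangle_q$ has amplitudes proportional to
$\beta^n/\sqrt{[n]!}$, and we put $\beta=\sqrt{[\nu]}$ with $\nu$ an integer. The
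Hamiltonian and the states are restricted to $n\le2\nu$, as in Ref.~\cite{Shar},
where $\beta=4$ and $n\le32$.

Let $\rho^{(1)}$, $\rho^{(2)}$ and $\rho$ be the internal states at time $t$ that
evolve from $|g,\beta\rangle_q$, from $|e,-\beta\rangle_q$ and from the cat state
$(|g,\beta\rangle_q+|e,-\beta\rangle_q)/\sqrt2$. Their von Neumann entropies are
$S^{(1)}$, $S^{(2)}$ and $S_{ion}$. The entanglement of the cat state is measured by
$S_{ion}$, or equivalently by the concurrence $\mathcal C=2\sqrt{\det\rho}$. The
quantum mutual entropy and the partial mutual entropy are
\begin{equation}
I=\frac12\sum_{i=1,2}\mathrm{tr}\,\rho^{(i)}(\ln\rho^{(i)}-\ln\rho),\qquad
S(P)=\frac12\sum_{i=1,2}\sum_{k=g,e}P_k^{(i)}\ln\frac{P_k^{(i)}}{P_k},
\end{equation}
with $P_k^{(i)}$ and $P_k$ the populations. We use operator logarithms in $I$, where
Ref.~\cite{Shar} takes logarithms of matrix elements. This does not affect $S(P)$.
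Monotonicity of relative entropy gives $I\ge S(P)$. We write $Inv=P_g-P_e$ and
$h(p)=-p\ln p-(1-p)\ln(1-p)$.

Put $\kappa=\epsilon\sqrt\nu$ and $s=\tau\nu$, and choose the unit of frequency so
that $\Omega\kappa=1$. The remaining parameters are
\begin{equation}
\lambda=\frac{\Omega^2}{\omega},\qquad a=\frac{\omega s^2}{2},\qquad b=\omega+\Delta .
\end{equation}
Thus $a\ge0$ measures the deformation and $b$ the detuning from the sideband. Note
that $\Omega/\omega=\lambda\kappa$ and $s^2=2a\lambda\kappa^2$. The values of
Ref.~\cite{Shar} correspond to $\kappa=0.2$, $\lambda=0.1$, $a\approx0.51$, $b=0$.

Until Result 4 we work in the Lamb-Dicke regime with resolved sidebands. We fix
$\kappa,\lambda\in(0,\eta]$ with $\eta$ small, and let $\nu\to\infty$. We also fix a
\emph{working point} $(a,b)$. The actual deformation and detuning may depend on
$\nu$ and differ from it by $O(\eta)$. The notation $U\simeq V$ means that
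$\limsup_{\nu\to\infty}\|U-V\|$ is at most a quantity that tends to zero with
$\eta$. This quantity and the required smallness of $\eta$ depend only on the
working point and on the fixed integers $j,K$ below. The symbols $o(1)$, $\ll$ and
$\asymp$ refer to $\nu\to\infty$. For example, $t\ll\nu^2$ means $t/\nu^2\to0$, and
$t\asymp\nu^2$ means that this ratio stays between positive constants.

We first reduce the dynamics with an error that does not grow at polynomial times.
Group the basis into doublets $\{|g,x-1\rangle,|e,x\rangle\}$, the two at the ends
being incomplete, and write $y=x/\nu=1+u$. Without the laser, doublet $x$ has mean
energy and splitting
\begin{equation}
M(x)=\frac\omega2\coth\frac\tau2\,\sinh\tau x,\qquad
\omega\cosh\tau x+\Delta=ay^2+b+O(\eta).
\end{equation}
For $j\ge0$ the matrix elements of $F_q$ are
\begin{equation}
F_{n+j,n}=F_{n,n+j}=e^{-\epsilon^2/2}(i\epsilon)^j\prod_{l=1}^j[n+l]^{1/2}
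\sum_{k=0}^{2\nu}\frac{(-\epsilon^2)^k\,[n][n-1]\cdots[n-k+1]}{k!\,(k+j)!}.
\label{F}
\end{equation}
For complex $|m|\le4\nu$ we have $[m]=m(1+O(s^2))$. Hence (\ref{F}) is at most
$e^{5\kappa^2}(3\kappa)^j/j!$ in modulus. Also
$\Omega F_{x,x-1}=iG(y)+O(\lambda)+o(1)$, where $G(y)=J_1(2\kappa\sqrt y)/\kappa$.
In the Lamb-Dicke regime we replace $G$ by $\sqrt y$, at a cost $O(\eta)$.

Let $u$ be complex with $|u|\le\varrho$, where $\varrho<1/4$ is small and fixed. Let
$H(x)$ be the matrix of $H_q-M(x)$ on the doublets $x+j$, $|j|\le\nu/4$, with its
entries continued analytically in $x$. Write $H(x)=D+V$, where $D$ is diagonal with
entries $M(x+j)-M(x)$. These vanish for $j=0$ and otherwise exceed $\omega/2$ in
modulus. The bound on (\ref{F}) gives $\|V\|=O(\Omega)$, both in the usual norm and
in the norm with weight $e^{|j|}$ on doublet $x+j$.

Let $\Pi_0$ project on $j=0$, and let $\Pi$ be the Riesz projector \cite{Kato} of
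$H(x)$ for the circle of radius $\omega/4$ about zero. The Neumann series gives
$\Pi=\Pi_0+O(\Omega/\omega)$ in both norms. Therefore
$Z=\Pi\Pi_0(\Pi_0\Pi\Pi_0)^{-1}$ is an analytic map from $\mathbb C^2$ onto the
range of $\Pi$, with $\Pi_0Z=1$ and $Z=\Pi_0+O(\Omega/\omega)$. It satisfies
$H(x)Z=ZL$, where
\begin{equation}
L=\Pi_0VZ=\Pi_0V\Pi_0+O(\lambda)
=\frac12\begin{pmatrix}-(ay^2+b)&-iG\\ iG&ay^2+b\end{pmatrix}+O(\eta).
\label{L}
\end{equation}
So $M+L$ has eigenvalues $E_\pm(x)=\widetilde M(x)\pm R(x)/2$. The functions
$\widetilde M-M$ and $R$ are analytic and bounded on the disc. They are real for
real $x$, since $H(x)$ is then Hermitian. Define
\begin{equation}
R=\sum_kR_ku^k,\qquad r(u)=\sqrt{(ay^2+b)^2+G(y)^2}=\sum_kr_ku^k .
\end{equation}
Cauchy's estimates give $R_k=r_k+O(\eta)$ for each fixed $k$. The construction is
also analytic in the deformation and the detuning, so the derivatives of $R_k$ and
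$r_k$ with respect to these parameters agree to $O(\eta)$ as well.

For integer $x$ regard $Z$ as a map into the full state space. The weighted bounds
give $\|H_qZ-Z(M+L)\|=O(\Omega e^{-\nu/4})$. The matrix $e^{-itL}$ is bounded
uniformly in real $t$, so Duhamel's formula yields
\begin{equation}
\|e^{-itH_q}Z-Ze^{-it(M+L)}\|=O(\Omega te^{-\nu/4}).
\label{Duh}
\end{equation}
The $j$th component of $Z-\Pi_0$ is $O(e^{-|j|}\Omega/\omega)$. By Young's
inequality, replacing $Z$ by $\Pi_0$ in a superposition $\sum_xZ(x)\varphi_x$
changes it by $O(\Omega/\omega)(\sum_x|\varphi_x|^2)^{1/2}$. We make this
replacement once at time zero and once at time $t$.

The weights $w_n\propto\beta^{2n}/[n]!$ obey $w_n/w_{n-1}=[\nu]/[n]$, and $\ln[n]$
has derivative $\tau\coth\tau n\ge1/(2\nu)$. Hence
$w_{\nu+l}/w_\nu\le e^{-|l|(|l|-1)/4\nu}$. For $l=\xi\sqrt\nu$ with bounded $\xi$ this
ratio is $\exp(-\frac12\xi^2s\coth s)+o(1)$. By dominated convergence we may
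replace both $\sqrt{w_x}$ and $\sqrt{w_{x-1}}$ by
$\gamma_x=(2\pi\nu)^{-1/4}e^{-\xi^2/4}$, where $\xi=(x-\nu)/\sqrt\nu$. The error in
norm is $O(\eta)+o(1)$. Finally we replace the spectral projectors of $L$ by those
of the explicit matrix in (\ref{L}) at $u=0$, at a cost $O(\eta+|u|)$. For every
fixed $K$, uniformly in $0\le t\le\nu^K$, we obtain
\begin{equation}
\Psi(t)\simeq\sum_{|u|\le\varrho/2}\gamma_x\sum_\pm e^{-itE_\pm(x)}Q_\pm\chi_x,\qquad
Q_\pm=\frac12\begin{pmatrix}1\mp\cos\theta&\mp i\sin\theta\\
\pm i\sin\theta&1\pm\cos\theta\end{pmatrix}.
\label{Psi}
\end{equation}
Each term lies in doublet $x$, and $\cos\theta=(a+b)/r_0$, $\sin\theta=G(1)/r_0$.
The vector $\chi_x$ is $|g\rangle$, $(-1)^x|e\rangle$ or
$(|g\rangle+(-1)^x|e\rangle)/\sqrt2$ for the three initial states. The phases in
(\ref{Psi}) contain the exact functions $E_\pm$, which is why the error does not
accumulate.

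We next compute populations and coherences. Write
$\langle\,\cdot\,\rangle=\sum_x\gamma_x^2(\,\cdot\,)$, and put
$X=\langle e^{itR}\rangle$ and $Y=\langle(-1)^xe^{itR}\rangle$. Equation (\ref{Psi})
gives
\begin{equation}
P_e^{(1)}\simeq P_g^{(2)}\simeq p=\tfrac12\sin^2\theta\,(1-\mathrm{Re}\,X),\qquad
Inv\simeq-\sin\theta\;\mathrm{Im}\,Y .
\end{equation}
As long as $|Inv|$ stays away from $1$, it follows that
\begin{equation}
S(P)\simeq\ln2-h(p)-\tfrac12\ln(1-Inv^2).
\label{SP}
\end{equation}
In all cases Gibbs' inequality gives $S(P)\ge\ln2-h(p)$, up to an error of the same
kind. The coherence $C_{ge}=\sum_ng_n^*e_n$, formed from the amplitudes of
$|g,n\rangle$ and $|e,n\rangle$, links neighboring doublets:
\begin{equation}
C_{ge}\simeq\sum_{\sigma,\sigma'=\pm1}\Big\langle e^{it\Phi_{\sigma\sigma'}}\,
\langle\chi_{x+1}|Q_\sigma|g\rangle\langle e|Q_{\sigma'}|\chi_x\rangle\Big\rangle,
\label{C}
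\end{equation}
\begin{equation}
\Phi_{\sigma\sigma'}=E_\sigma(x+1)-E_{\sigma'}(x)=W+\tfrac12(\sigma-\sigma')R+o(1),
\qquad W=\omega\cosh sy .
\end{equation}
The $o(1)$ is uniform on a slightly smaller disc. The Taylor coefficients of $W$ in
$u$ are $W_1=2a+O(\eta)$, $W_2=a+O(\eta)$ and $W_k=O(\eta)$ for $k\ge3$. For $a>0$
each $W_k$ is positive and stays away from zero as $\nu\to\infty$. The matrix
elements in (\ref{C}) depend only on the parity of $x$. All time dependence is
therefore carried by averages $\langle(\pm1)^xe^{it\Phi}\rangle$, where
$\Phi=\sum_k\Phi_ku^k$ is, up to $o(1)$, one of $R$, $W$, $W+R$, $W-R$.

If all these averages tend to zero we call the ion \emph{frozen}. Then $\rho^{(1)}$
and $\rho^{(2)}$ are diagonal and constant in the sense of $\simeq$, and
\begin{equation}
I\simeq S(P)\simeq S_\infty=\ln2-h(\tfrac12\sin^2\theta),\qquad S_{ion}\simeq\ln2 .
\end{equation}

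Consider first $t=O(\nu)$. Only $\Phi_0$, $\Phi_1$ and $\Phi_2$ matter for bounded
$\xi$. Put $c=t\Phi_2/\nu$. Let $\alpha$ be $t\Phi_1/\nu$, increased by $\pi$ for the
alternating average and reduced to $[-\pi,\pi]$. Poisson summation, used as in
Ref.~\cite{Flei}, gives
\begin{equation}
|\langle(\pm1)^xe^{it\Phi}\rangle|
=(1+4c^2)^{-1/4}\exp\Big(-\frac{\nu\alpha^2}{2(1+4c^2)}\Big)+o(1).
\label{Poi}
\end{equation}
Suppose $r_1\ne0$, and let $T=2\pi\nu/|R_1|$ be the revival period. At $t=jT/2$, the
average $X$ revives for even $j$ and $Y$ for odd $j$, and the other one vanishes. A
shift of $t$ by less than one Rabi period $2\pi/R_0$ gives the revived average any
desired phase. The averages in (\ref{C}) vanish at these times if $2aj/r_1$ is not
an integer. We have found the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $r_1\neq0$, fix $j\ge1$ and put
$A_j=[1+(2\pi jr_2/r_1)^2]^{-1/4}$. For odd $j$ assume $A_j\sin\theta<1$. The
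maximum of $S(P)$ within one Rabi period of $jT/2$ is}
\begin{equation}
\simeq\ \ln2-h\big(\tfrac12\sin^2\theta\,(1-A_j)\big)\quad(j\text{ even}),\qquad
\simeq\ S_\infty-\tfrac12\ln(1-A_j^2\sin^2\theta)\quad(j\text{ odd}).
\end{equation}
\emph{If $2aj/r_1$ is not an integer, then at these times}
\begin{equation}
I\simeq S(P)\simeq\ln2-S^{(1)}-\ln\mathcal C .
\label{ent}
\end{equation}

Equation (\ref{ent}) is a precise form of the proposal of Ref.~\cite{Shar}. The even
peaks measure the purity of the component states, and the odd peaks measure the
disentanglement of the cat state.

The proposal fails at other times. Take $a=-b=(\sqrt2-1)/4$. Then $\theta=\pi/2$,
$r_1=1/2$ and $r_2=(16a^2-1)/8=-a$. The frequency $\Phi=\Phi_{+-}$ has
$\Phi_1\simeq1/\sqrt2$ and $\Phi_2\simeq0$. At $t=2\pi\nu/\Phi_1$ its
non-alternating average has modulus $\simeq1$, while all the other averages vanish
by (\ref{Poi}). Its coefficient in (\ref{C}) is $-i/4$ for each of the three initial
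states. Hence $\rho^{(1)}\simeq\rho^{(2)}\simeq\rho$, with eigenvalues $1/4$ and
$3/4$. So $I\simeq S(P)\simeq0$, just as for the frozen ion in this trap, although
$S_{ion}$ has dropped from $\ln2$ to $h(1/4)$.

For later times we need a criterion for cancellation. Let $\Phi$ be analytic and
bounded on a fixed disc, uniformly in $\nu$, and real for real $u$. We claim that
for fixed $k\ge2$,
\begin{equation}
\liminf|\Phi_k|>0\quad\text{and}\quad\nu^{k/2}\ll t\ll\nu^k
\qquad\Longrightarrow\qquad\langle(\pm1)^xe^{it\Phi}\rangle\to0 .
\label{vdC}
\end{equation}
Approximate the Gaussian by a step function of $\xi$. It is then enough to show
$\sum e^{i\psi(x)}=o(\ell)$ on intervals of length $\ell\asymp\sqrt\nu$ with bounded
$\xi$, for $\psi=t\Phi$ or $\psi=t\Phi+\pi x$. On such an interval
$|\psi^{(k)}|\asymp\mu=t/\nu^k$, with $\mu\to0$ and $\mu\ell^k\to\infty$. We show by
induction on $k$ that these conditions suffice, following van der Corput
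\cite{Grah}.

For $k=2$, his second derivative test states that $|\psi''|\asymp\mu$ implies
$\sum e^{i\psi}=O(\ell\mu^{1/2}+\mu^{-1/2})$, and this is $o(\ell)$. For $k\ge3$ put
$\Lambda=\min(\mu\ell^k,\ell)^{1/2}$ and $m=\lceil\Lambda/(\mu\ell^{k-1})\rceil$. Then
\[
m\le1+\ell/\Lambda=o(\ell),\qquad \mu m\le\mu+\Lambda\ell^{1-k}\to0,\qquad
\mu m\ell^{k-1}\ge\Lambda\to\infty .
\]
For each fixed $j\ge1$ the phase $\psi(x+jm)-\psi(x)$ thus satisfies the conditions
for $k-1$, with $\mu m$ in place of $\mu$. Average the sum over the shifts
$m,2m,\dots,Jm$ and apply the Cauchy-Schwarz inequality. The off-diagonal terms are
negligible by induction, so $\limsup|\ell^{-1}\sum e^{i\psi}|^2\le1/J$. Since $J$ is
arbitrary, (\ref{vdC}) follows.

A late return therefore requires a whole run of Taylor coefficients to vanish. The
runs that can vanish in a q-analog trap can be listed completely.

\medskip\noindent\textbf{Result 2.} \emph{Let $a>0$ and $\nu\ll t\le\nu^K$, with
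$K$ any fixed integer. The ion is frozen unless, along a subsequence, one of the
following holds:}
\begin{enumerate}
\item[(i)] \emph{$t=O(\nu^{3/2})$ and $r_2\in\{0,a,-a\}$;}
\item[(ii)] \emph{$t\asymp\nu^2$ and $r_3=0$;}
\item[(iii)] \emph{$t\asymp\nu^3$ and the working point is one of the two points}
\begin{equation}
a=(152\pm24\sqrt{33})^{-1/2},\qquad b=(9\pm2\sqrt{33})\,a .
\label{magic}
\end{equation}
\end{enumerate}
\emph{For $a=0$ one has $S(P)\simeq S_\infty$ at all these times.}
\medskip

To prove this, pass to a subsequence on which $t$ lies in one of the ranges below.
The second column lists orders $k$ for which $\nu^{k/2}\ll t\ll\nu^k$.
\[
\begin{array}{l|l}
\text{range of }t&\text{orders }k\\ \hline
\nu\ll t=O(\nu^{3/2})&2\\
\nu^{3/2}\ll t\ll\nu^2&2,3\\
t\asymp\nu^2&3\\
\nu^2\ll t\ll\nu^3&3,4\\
t\asymp\nu^3&4,5\\
\nu^3\ll t\ll\nu^4&4,5,6\\
\nu^4=O(t),\ t\ll\nu^5&5,6,7\\
\nu^n=O(t),\ t\ll\nu^{n+1},\ n\ge5\quad&n+1,\dots,n+4
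\end{array}
\]
For $a=0$, no coefficient of $r=\sqrt{1+b^2+u}$ vanishes, so $X,Y\to0$. For $a>0$,
the averages with frequency $W$ vanish in every range. Up to $O(\eta)$, the
coefficients of $R$ are $r_k$, and those of $W\pm R$ are $a\pm r_2$ for $k=2$ and
$\pm r_k$ for $k\ge3$. Only orders $k\le K+4$ occur. For small $\eta$ it therefore
suffices to find when all the limiting coefficients in a row of the table vanish.
The first and third rows give (i) and (ii).

For the other rows put $d=a+b$ and $f=r^2=(ay^2+b)^2+y=\sum_kf_ku^k$. Then
\begin{equation}
f_0=d^2+1,\quad f_1=4ad+1,\quad f_2=4a^2+2ad,\quad f_3=4a^2,\quad f_4=a^2,
\end{equation}
and $f_k=0$ for $k\ge5$. The polynomial $f$ is not a square. Indeed it has no $y^3$
term, so a polynomial square root would be even in $y$, whereas $f$ contains the
term $y$. We now compare coefficients in $r^2=f$.

(a) We cannot have $r_3=r_4=0$. Otherwise $f$ and $(r_0+r_1u+r_2u^2)^2$ would agree
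through order $u^4$, and hence be equal.

(b) If $r_3=0$, then $4a^2=2r_1r_2$ and $a^2=r_2^2+2r_0r_4$. By (a), this gives
$r_2\notin\{0,a,-a\}$.

(c) If $r_4=r_5=0$, then $0=f_5=2r_2r_3$, so $r_2=0$ by (a). Next $f_6=0$ gives
$r_6=-r_3^2/(2r_0)\ne0$.

(d) If $r_5=r_6=r_7=0$, then $r_4\ne0$ by (c). Now $0=f_7=2r_3r_4$ gives $r_3=0$,
and $0=f_6=2r_2r_4$ gives $r_2=0$. This contradicts (b).

(e) The identity $2fr'=f'r$ gives $\sum_{j=0}^4(2n-3j)f_jr_{n-j}=0$. Four
consecutive zeros would thus make $r$ a polynomial, which is impossible.

These statements exclude every remaining row except the fifth. In that row
$r_2=r_4=r_5=0$ by (c). Then $f_3=2r_0r_3$ and $f_4=2r_1r_3$ give $r_0=4r_1$, and so
\begin{equation}
f_0=2f_1=16f_2 .
\label{cond}
\end{equation}
Conversely, (\ref{cond}) gives in turn $r_1=r_0/4$, $r_2=0$, $r_4=0$ and $r_5=0$. The
equations (\ref{cond}) read $d^2-8ad=1$ and $32a^2+12ad=1$. Hence
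$d/a=10\pm2\sqrt{33}$, which is (\ref{magic}). This proves Result 2.

The working point of Ref.~\cite{Shar} has $r_2\approx0.33$ and $r_3\approx0.20$, and
is not exceptional. There the decline is indeed irreversible at all polynomial
times. At the exceptional points it need not be.

\medskip\noindent\textbf{Result 3.} \emph{On each of the scales $t\asymp\nu^{3/2}$,
$\nu^2$, $\nu^3$ there are traps in which $S(P)$ exceeds $S_\infty$ by a positive
amount independent of $\eta$ and $\nu$. In particular, take the upper signs in
(\ref{magic}), so that $a\approx0.0587$, $b\approx1.203$ and
$S_\infty\approx0.29\ln2$. The ion is frozen for $\nu^{3/2}\ll t\ll\nu^3$ and for
$\nu^3\ll t\le\nu^K$. For small $\eta$ and large $\nu$, the deformation and detuning
can be tuned within $O(\eta)$ so that}
\begin{equation}
I\ge S(P)>0.97\ln2\quad\text{at a time with}\quad
\frac{t}{\nu^2T}\simeq\frac43(6+\sqrt{33}).
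\end{equation}
\emph{Within two revival periods of that time, $S_{ion}$ falls below $0.72\ln2$.}
\medskip

We begin with the scale $\nu^3$. The relations
\[
r_0r_5=-r_1r_4-r_2r_3,\qquad
2r_0r_4=\frac{a^2}{f_0}(f_0-2f_1)+O(r_2),\qquad
8r_0^3r_2=4f_2(f_0-2f_1)-f_1(f_1-8f_2)
\]
show that, to first order at (\ref{magic}), the pair $(r_4,r_5)$ is an invertible
linear function of $(f_0-2f_1,\,f_1-8f_2)$. The Jacobian of the latter pair with
respect to $(a,d)$ is $24d^2+128ad-512a^2=32a(19d+8a)\ne0$. By the inverse function
theorem, $(R_4,R_5)$ are local coordinates for the deformation and the detuning.
Their origin lies within $O(\eta)$ of the working point.

On the line $R_4=0$, near that origin, the ratio $R_2/R_3$ has derivative
$-r_0/r_3^2+O(\eta)\ne0$ with respect to $R_5$. We can therefore choose
\begin{equation}
R_4=0,\qquad R_5=O(1/\nu),\qquad \frac{\nu R_2}{6R_3}\in\mathbb Z,
\qquad\text{and set}\quad t_0=\frac{\pi\nu^3}{3R_3}.
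\end{equation}
Write $l=x-\nu$. The quadratic term of $t_0R$ is a multiple of $2\pi$. The cubic term
is $\pi l^3/3$, and $l^3\equiv l\pmod6$. This is the congruence behind the
superrevivals of Rydberg packets \cite{Bluh}. For bounded $\xi$, the terms of order
five and of order seven or more are $O(\nu^{-1/2})$. Thus
\begin{equation}
t_0R\equiv t_0R_0+\Big(\frac{t_0R_1}{\nu}+\frac\pi3\Big)l
+\frac{\pi R_6}{3R_3}\,\xi^6+o(1)\pmod{2\pi}.
\end{equation}
Add to $t_0$ a time $t_1\in[0,T)$ that makes the coefficient of $l$ a multiple of
$2\pi$. The only further nonconstant term is
$t_1R_2\xi^2/\nu+o(1)=O(\eta)\xi^2+o(1)$. A last shift by less than a Rabi period
makes $X$ real and nonnegative.

At the working point $r_3=2a^2/r_0$, $r_6/r_3=-a^2/r_0^2$ and
$r_0^2=16f_2=64(6+\sqrt{33})a^2$. With $\mathbb E$ the average over a standard normal
variable $\xi$, we get
\begin{equation}
X\simeq|\mathbb E\,e^{-ic\xi^6}|,\qquad c=\frac{\pi}{192(6+\sqrt{33})}<0.0014 .
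\end{equation}
Since $\mathbb E\xi^6=15$ and $\mathbb E\xi^{12}=10395$,
\begin{equation}
|\mathbb E\,e^{-ic\xi^6}|\ge\mathbb E\cos c(\xi^6-15)\ge1-5085c^2>0.99 .
\end{equation}
Here $\sin^2\theta=(15-\sqrt{33})/24<0.386$. So $p<0.002$ and $h(p)<0.021\ln2$, which
gives the bound on $S(P)$. The value of $t/T$ follows from $r_1=r_0/4$.

If instead $t_1$ makes the coefficient of $l$ an odd multiple of $\pi$, the same
estimate applies to $|Y|$. With the right phase we obtain $|Inv|>0.61$, and so
$S_{ion}\le h(0.195)<0.72\ln2$. The frozen ranges follow from Result 2, because
$r_3\ne0$.

For the scale $\nu^2$ take $a=1/4$, where $8r_0^5r_3=1+2d^2-d^3$. This has a simple
zero with $2<d<3$, at which $r_1r_2\ne0$ by (b). Tune $R_3=0$ and put
$t_0=2\pi\nu^2/|R_2|$. Add a time in $[0,T)$ to remove the linear phase, and then a
time $O(\sqrt\nu)$ to restore a linear phase $w\xi$, with $w$ any bounded number.
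This gives
\[
|X|=|\mathbb E\,e^{i(w\xi+c_2\xi^2+c_4\xi^4)}|+o(1),
\]
with $c_2,c_4$ bounded independently of $\eta$ and $\nu$. As a function of $w$, the
expectation is the Fourier transform of a nonzero function. By continuity and
compactness in $(c_2,c_4)$, some $w$ in a fixed bounded set makes $|X|$ exceed a
fixed positive constant. Choosing $X>0$ then raises $S(P)$ above $S_\infty$.

For the scale $\nu^{3/2}$ we use the inflection point idea of Ref.~\cite{Torr}. We
have $8r_0^3r_2=8ad^3+16a^2-1$, so near $a=1/4$, $d=0$ we can tune $R_2=0$. At
multiples of $T$ with $t=O(\nu^{3/2})$ we then have
$|X|=|\mathbb E\,e^{ic\xi^3}|+o(1)$, where $c=tR_3/\nu^{3/2}$. The modulus of the
expectation is at least $1-15c^2/2$, which is positive for a small fixed $c$. This
completes the proof of Result 3.

Finally we leave the Lamb-Dicke regime. We keep $G(y)=J_1(2\kappa\sqrt y)/\kappa$,
include $\kappa$ in the working point and put $\eta=\lambda$. The derivation of
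(\ref{Psi}) used only that $\kappa$ is bounded and that $r_0>0$. It is uniform on
compact sets of such working points.

\medskip\noindent\textbf{Result 4.} \emph{For small $\lambda$ and large $\nu$ there
is a q-analog trap, with $\kappa$, $a$ and $T/\nu$ of order one, in which all
revivals of order $j=o(\nu)$ are perfect. That is, within a Rabi period of $jT/2$
one reaches $S(P)\simeq\ln2$ with $S^{(1)}\simeq S^{(2)}\simeq0$ for even $j$, and
$S_{ion}\simeq0$ for odd $j$. In a harmonic trap, for any $\kappa$ and $b$ with
$r_0>0$, one has $X,Y\to0$ for $\nu^{3/2}\ll t\ll\nu^2$. Its train of revivals
therefore ends after $O(\sqrt\nu)$ periods.}
\medskip

Put $z=\kappa^2$ and $\phi(z)=-J_1(2\sqrt z)$. Bessel's equation and its derivative
read
\begin{equation}
z^2\phi''+z\phi'+(z-\tfrac14)\phi=0,\qquad
z^2\phi'''+3z\phi''+(z+\tfrac34)\phi'+\phi=0 .
\label{Bes}
\end{equation}
Let $z_1\approx3.67$ be the first positive zero of $\phi$, and $z_2$ the next
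maximum. On $(z_1,z_2)$ we have $\phi>0$ and $\phi'>0$. By (\ref{Bes}), $\phi''<0$ on
$[z_1,z_2]$. Take $b=-a$, so that $\sin^2\theta=1$. Expanding $r$ gives
\begin{equation}
\kappa r_2=\frac{z^2\phi''}{2}+\frac{2za^2}{\phi},\qquad
\kappa r_3=\frac{z^3\phi'''}{6}+\frac{2za^2}{\phi}\Big(1-\frac{z\phi'}{\phi}\Big).
\end{equation}
Thus $r_2=0$ for $a^2=-z\phi\phi''/4>0$, and on this curve
\[
6\kappa r_3=z^3\phi'''-3z^2\phi''(1-z\phi'/\phi).
\]
The right side tends to $-\infty$ as $z\downarrow z_1$, and equals
$(5z-\frac32)\phi>0$ at $z_2$. So $r_3$ has opposite signs at the ends of some
compact subinterval of $(z_1,z_2)$. On that subinterval $r_1\ne0$ and
$\partial r_2/\partial a>0$. For small $\lambda$ and large $\nu$, the equation
$R_2=0$ has a continuous solution $a(z)$ near the curve. Along it $R_3$ changes
sign, so $R_2=R_3=0$ at some point.

At that point and at $t=jT/2+O(1)$, the nonlinear part of $tR$ is $O(j\xi^4/\nu)$.
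For $j=o(\nu)$ we get $|X|\to1$, $Y\to0$ if $j$ is even, and $|Y|\to1$ if $j$ is odd.
Choosing the phase gives $p\simeq0$ and $Inv\simeq0$ in the first case, and
$|Inv|\simeq1$ in the second. This proves the first assertion.

For the second, (\ref{vdC}) shows that it suffices to exclude $r_2=r_3=0$ when
$a=0$. In that case $r^2$ is proportional to $B+\phi^2$, where $B=b^2\kappa^2\ge0$ is
constant and $\phi$ is evaluated at $zy$. The two conditions imply
\begin{equation}
3\phi'\phi''+\phi\phi'''=0,\qquad
(B+\phi^2)(\phi'^2+\phi\phi'')=\phi^2\phi'^2 .
\end{equation}
If $\phi=0$, the first equation fails, because $\phi''=-\phi'/z\ne0$. Otherwise put
$w=z\phi'/\phi$ and $v=z^2\phi''/\phi=\frac14-z-w$. The second equation gives
$0\le w^2+v\le w^2$. By (\ref{Bes}) the first becomes
\[
(w-\tfrac12)(w+\tfrac12+4v)=0 .
\]
If $w=\frac12$, then $w^2+v=-z<0$, a contradiction. So $v=-(w+\frac12)/4$ and
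$z=\frac38-\frac34w$. Now $z>0$ gives $w<\frac12$, and
$w^2+v=(w-\frac12)(w+\frac14)\ge0$ then gives $w\le-\frac14$. Also $v\le0$ gives
$w\ge-\frac12$, so $z\le\frac34$. But $J_1$ is positive and increasing on
$(0,\sqrt3\,]$, so $w>0$ for such $z$. This contradiction proves Result 4.

The decline of the mutual entropy seen in Refs.~\cite{Furu,Shar} is thus
irreversible at all polynomial times for a generic q-analog trap in the Lamb-Dicke
regime. Tuning the trap can bring the information back after a number of revival
periods of order $\nu^2$, and no tuning in that regime can do so at a higher power
of $\nu$. These statements are asymptotic and concern the closed system. They give
no numerical error bound at $\beta=4$, and the construction of the last return uses
a tuning of precision $1/\nu$. Poincar\'e recurrences at times beyond every power of
$\nu$ are not excluded.

\begin{thebibliography}{99}
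\bibitem{Furu} S. Furuichi, M. Ohya and H. Suyari, arXiv:quant-ph/9804036.
\bibitem{Shar} S. S. Sharma and N. K. Sharma, \emph{Quantum mutual entropy for
two-level ion in a q-analog trap}, arXiv:quant-ph/0105060.
\bibitem{Shar2} S. S. Sharma and N. K. Sharma, arXiv:quant-ph/0011090.
\bibitem{Zami} S. S. Sharma, N. K. Sharma and L. Zamick, arXiv:quant-ph/9506036.
\bibitem{Eber} J. H. Eberly, N. B. Narozhny and J. J. Sanchez-Mondragon,
Phys. Rev. Lett. \textbf{44}, 1323 (1980).
\bibitem{Gea} J. Gea-Banacloche, Phys. Rev. A \textbf{44}, 5913 (1991).
\bibitem{Flei} M. Fleischhauer and W. P. Schleich, Phys. Rev. A \textbf{47}, 4258 (1993).
\bibitem{Aver} I. Sh. Averbukh, Phys. Rev. A \textbf{46}, R2205 (1992);
P. F. G\'ora and C. Jedrzejek, Phys. Rev. A \textbf{48}, 3291 (1993).
\bibitem{Bluh} R. Bluhm and V. A. Kosteleck\'y, arXiv:quant-ph/9508025.
\bibitem{Moya} H. Moya-Cessa, A. Vidiella-Barranco, J. A. Roversi, D. S. Freitas and
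S. M. Dutra, arXiv:quant-ph/9812047.
\bibitem{Buck} B. Buck and C. V. Sukumar, Phys. Lett. A \textbf{81}, 132 (1981).
\bibitem{Gora} P. G\'ora and C. Jedrzejek, Phys. Rev. A \textbf{45}, 6816 (1992).
\bibitem{Torr} J. M. Torres, C. Ventura-Vel\'azquez and I. Arellano-Melendez,
\emph{Perfect revivals of Rabi oscillations and hybrid Bell states in a trapped
ion}, arXiv:2412.10274.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966), Chap. II.
\bibitem{Grah} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of
Exponential Sums} (Cambridge University Press, 1991), Chap. 2.
\end{thebibliography}
\end{document}
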